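\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\renewcommand\O{{\mathcal O}}
\newcommand\m{{\mathfrak m}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\ord{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The universal abelian cover of a quotient-cusp]
{A direct computation of the universal abelian cover of a quotient-cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann and Wahl proved that the universal abelian cover of a
quotient-cusp is a complete intersection cusp, and gave its equations.
We derive these equations directly in the local ring of the cover,
using a projection of degree $4$ to the plane. The proof needs no
classification of cusp links, no tautness theorem, and no prior
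results on equations of cusps.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Neumann and
Wahl's paper \cite{NW}. Suppose the link of a normal complex surface
singularity $(V,p)$ has finite first homology group $G$. Adding one
point to the maximal abelian covering of $V-\{p\}$ then gives a normal
germ $(X,o)$ with $X/G=V$, the \emph{universal abelian cover}.

Neumann \cite{N83} found that $X$ is a Brieskorn complete intersection
when $V$ is weighted homogeneous. Neumann and Wahl conjectured that $X$
is a complete intersection whenever $V$ is $\Q$-Gorenstein. This is
false in general \cite{LMN}, but they proved it for the
\emph{quotient-cusps}, the singularities resolved by smooth rational
curves in the configuration
$$
\xymatrix@R=4pt@C=20pt{
L_1\ar@{-}[dr]&&&&&L_3\ar@{-}[dl]\\
&E_1\ar@{-}[r]&E_2\ar@{--}[rr]&&E_k\\
L_2\ar@{-}[ur]&&&&&L_4\ar@{-}[ul]}
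$$
with $k\ge2$, $L_j^2=-2$, $E_i^2=-e_i\le-2$, and at least one $e_i>2$.

To state their result, put
$(b_1,\dots,b_k)=(e_1-1,e_2,\dots,e_{k-1},e_k-1)$. The
\emph{classifying matrix} of the quotient-cusp is
\begin{equation}\label{eq:B}
\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}0&-1\\1&b_k\end{pmatrix}\cdots
\begin{pmatrix}0&-1\\1&b_1\end{pmatrix}.
\end{equation}

\begin{theorem}[Neumann--Wahl \cite{NW}]\label{th:main}
The universal abelian cover of a quotient-cusp with classifying matrix
\eqref{eq:B} has degree $16b$. It is isomorphic to the germ at
$0\in\C^4$ of
\begin{equation}\label{eq:cusp}
xy=u^{2a}+v^{2a},\qquad uv=x^{2d}+y^{2d},
\end{equation}
which is a complete intersection cusp singularity.
\end{theorem}

Here a \emph{cusp} is a normal singularity whose minimal resolution has
a cycle of rational curves as exceptional set. The cycle for
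\eqref{eq:cusp} is given in Lemma \ref{le:cusp}.

The proof in \cite{NW} is topological. It presents the fundamental
group of the link by plumbing calculus \cite{N81}, finds the commutator
subgroup, and computes the monodromy of the corresponding torus bundle.
The resolution graph is then recovered from the classification of cusp
links and cusp duality, with attention to orientations. Finally,
Laufer's tautness theorem \cite{L} and Karras's equations \cite{K}
lead from the graph to \eqref{eq:cusp}.

A second route is the later theory of splice quotients \cite{NW05}, in
which the coordinates on $X$ are \emph{end-curve functions}, one for
each end of the graph. For every rational singularity, Okuma
\cite{O04,O06} proved that these functions generate the maximal ideal
and embed $X$ as a complete intersection. This was extended by the End
Curve Theorem \cite{NW10,O10}. These general results have much longer
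proofs, and their equations contain unspecified higher order terms.

We also use end-curve functions, but none of these theorems. The point
is that two of the four functions map $X$ to $\C^2$ with degree $4$,
whatever the length and weights of the graph. The local ring of $X$ is
therefore free of rank $4$ over a power series ring, and it has a basis
of monomials. Expanding the squares of the other two functions in this
basis gives \eqref{eq:cusp} up to higher order terms. One application
of the implicit function theorem removes those terms.

Several ingredients are borrowed. The construction of the four functions,
and the comparison of eigenfunctions through their divisors on the
resolution, come from \cite{NW05,O04,O06}. The characters of the
functions and the leading terms of their relations already appear in
\cite[\S5]{NW}, in an argument that depends on Theorem \ref{th:main}.
What appears to be new is the use of the degree $4$ projection to
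obtain generators and relations at once, and the passage from these
to the exact equations.

Section \ref{sec:review} contains three elementary calculations, and
Section \ref{sec:proof} proves the theorem.

\section{Review of quotient-cusps and the model cusp}\label{sec:review}

The facts in this section are known, and we include their proofs. Let
$Y\to V$ be the resolution pictured above, with $V$ a small contractible
Stein representative. Besides basic local analytic algebra, we use three
classical facts about a normal surface singularity resolved by a tree of
rational curves.
\begin{itemize}
\item[(A)] The intersection matrix is negative definite, and the first
homology group of the link is its cokernel \cite{M}.
\item[(B)] A non-zero exceptional $\Q$-cycle that has non-positive
intersection with every exceptional curve has all its coefficients
positive. (This follows from negative definiteness and connectedness.)
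\item[(C)] If every exceptional cycle $Z>0$ has arithmetic genus
$p_a(Z)\le0$, then the singularity is rational, that is,
$H^1(Y,\O_Y)=0$ \cite{A}.
\end{itemize}

Write $[b_i,\dots,b_j]$ for the determinant of the tridiagonal matrix
with diagonal $b_i,\dots,b_j$ and entries $-1$ next to the diagonal.
The empty determinant is $1$. The numbers $m_i=[b_{i+1},\dots,b_k]$ for
$0\le i\le k$, together with $m_{k+1}=0$, satisfy
\begin{equation}\label{eq:rec}
m_{i-1}-b_im_i+m_{i+1}=0\qquad(1\le i\le k).
\end{equation}

\begin{lemma}\label{le:matrix}
We have $a=m_1$, $b=m_0$ and $|G|=16b$. The integers $a,b,c,d$ are
positive, and $ad>1$. Reversing the chain exchanges $a$ with $d$ and
fixes $b$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, right multiplication by
$\left(\begin{smallmatrix}0&-1\\1&b_i\end{smallmatrix}\right)$ takes
the row $(m_{i+1},m_i)$ to $(m_i,m_{i-1})$. It also takes $(-1,0)$ to
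$(0,1)$. Hence
$$
a=[b_2,\dots,b_k],\quad b=[b_1,\dots,b_k],\quad
c=[b_2,\dots,b_{k-1}],\quad d=[b_1,\dots,b_{k-1}].
$$
Split off the four classes $L_j$ orthogonally from the negative of the
intersection form. What remains is the tridiagonal form with diagonal
$b_1,\dots,b_k$. By (A), $|G|=2^4b$ and the principal minors $a,b,c,d$
are positive. Thus $ad=1+bc>1$.
\end{proof}

For $j=1,\dots,4$, choose a smooth curve germ $C_j\subset Y$ that meets
$L_j$ transversally at one point and meets no other exceptional curve.

\begin{lemma}\label{le:functions}
There are $f_1,\dots,f_4\in\O_{V,p}$ such that the divisor of $f_j$ on
$Y$ is $4b\,C_j$ plus an exceptional cycle, whose coefficients along
$L_1,\dots,L_4$ form row $j$ of
\begin{equation}\label{eq:table}
\begin{pmatrix}
a+2b&a&1&1\\
a&a+2b&1&1\\
1&1&d+2b&d\\
1&1&d&d+2b
\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
For an exceptional cycle $Z$ with coefficient $n_i$ along $E_i$,
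adjunction gives
$$
2-2p_a(Z)=\sum_{i<k}(n_i-n_{i+1})^2+\sum_i(e_i-2)n_i(n_i-1)
+\frac12\sum_j(Z\cdot L_j)^2.
$$
All terms are non-negative. If they all vanish, then the $n_i$ have a
common value, which is $0$ or $1$ and is twice the coefficient of each
$L_j$; so $Z=0$. Thus $H^1(Y,\O_Y)=0$ by (C). By the exponential
sequence, a divisor on $Y$ is principal if it has intersection number
$0$ with each exceptional curve. By \eqref{eq:rec}, this holds for
$$
4b\,C_1+(a+2b)L_1+aL_2+L_3+L_4+2\sum_{i=1}^k m_iE_i.
$$
This gives $f_1$, and symmetry gives the other three functions.
\end{proof}

The last lemma is contained in Karras's results \cite{K}. One blow-up
proves it, as was observed for different equations in \cite[\S5]{NW}.

\begin{lemma}\label{le:cusp}
The germ $W$ defined by \eqref{eq:cusp} is a normal complete
intersection surface, and is a cusp. If $a,d>1$, its resolution cycle
has four $(-3)$-curves, separated by strings of $(-2)$-curves of
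lengths $2a-3$, $2d-3$, $2a-3$, $2d-3$. If $a=1$, it has two
$(-4)$-curves, separated by two such strings of length $2d-3$. The case
$d=1$ is symmetric.
\end{lemma}

\begin{proof}
We may assume $d>1$. The quadratic parts of the two equations form a
regular sequence. So $W$ is a complete intersection surface, and they
define the exceptional Cartier divisor $D\subset\mathbb P^3$ of its
blow-up at $0$. This is a reduced cycle of four lines if $a>1$, and of
two smooth conics if $a=1$. Its nodes are coordinate points, and the
blow-up is smooth at all other points of $D$.

At the node $(1:0:0:0)$, the substitution
$(x,y,u,v)\mapsto(x,xy,xu,xv)$ gives
$$
y=x^{2a-2}(u^{2a}+v^{2a}),\qquad uv=x^{2d-2}(1+y^{2d}),
$$
with $D=\{x=0\}$. This is an $A_{2d-3}$ singularity. Resolving it
inserts a string of $2d-3$ $(-2)$-curves between the two branches of
$D$, and the pull-back of $D$ stays reduced. The other nodes are
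symmetric. Hence $W$ has an isolated singularity, so is normal, and is
resolved by a cycle of rational curves. Since $D$ has degree $-1$ on
each line and $-2$ on each conic, their strict transforms have
self-intersection $-3$ and $-4$ respectively.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The covering degree is $16b$ by Lemma \ref{le:matrix}. Let
$S=\O_{X,o}$, with maximal ideal $\m$. It suffices to find generators
of $\m$ that satisfy \eqref{eq:cusp}. Indeed, they give a surjection
$\O_{W,0}\to S$, which is injective because $\O_{W,0}$ is a domain by
Lemma \ref{le:cusp} and both rings have dimension $2$.

On $V-\{p\}$ the function $f_j$ is locally a $4b$-th power, and its
roots have abelian monodromy. So there is $z_j\in\m$ with
$z_j^{4b}=f_j$. These are the end-curve functions. Each is an
\emph{eigenfunction}: $G$ acts on it by a character.

Let $w_j$ be an extension of the valuation $4b\cdot\ord_{L_j}$ to the
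fraction field of $S$. Since $S$ is local and finite over $\O_{V,p}$,
we have $w_j\ge0$ on $S$ and $w_j>0$ on $\m$. The number $w_j(z_i)$ is
the $(i,j)$ entry of \eqref{eq:table}.

If two non-zero eigenfunctions have the same character, their quotient
is meromorphic on $V$, so their values under each $w_j$ agree modulo
$4b$. On the monomial $z_1^{n_1}\cdots z_4^{n_4}$ we have
$w_1-w_2=2b(n_1-n_2)$ and $w_3-w_4=2b(n_3-n_4)$. Hence:
\begin{itemize}
\item[(i)] the character of a monomial determines the parities of
$n_1+n_2$ and $n_3+n_4$;
\item[(ii)] $z_1$ and $z_2$ have different characters, as do $z_3$ and
$z_4$, since $w_1(z_1/z_2)=w_3(z_3/z_4)=2b$.
\end{itemize}

\begin{lemma}\label{le:basis}
$S$ is a free $\C\{z_1,z_3\}$-module with basis $1,z_2,z_4,z_2z_4$. In
particular, $z_1,\dots,z_4$ generate $\m$.
\end{lemma}

\begin{proof}
The divisor of $f_1$ on $V$ is $4b$ times the image of $C_1$, and
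$f_3|_{C_1}$ has a simple zero by \eqref{eq:table}. So
$(f_1,f_3)\colon V\to\C^2$ is finite of degree $4b$, and
$(z_1,z_3)\colon X\to\C^2$ is finite of degree
$$
\frac{16b\cdot4b}{(4b)^2}=4.
$$
As $S$ is normal of dimension $2$, it is Cohen--Macaulay, hence free of
rank $4$ over $\C\{z_1,z_3\}$. The four proposed basis elements have
distinct characters by (i). So they form a basis provided none of them
vanishes in $S/(z_1,z_3)$, that is, provided $z_2z_4\notin(z_1,z_3)$.

Suppose $z_2z_4=z_1f+z_3g$. By projecting to an eigenspace, we may
assume that $g$ is an eigenfunction with the character of $z_2z_4/z_3$.
Since $w_1(z_1f)\ge a+2b>a+1=w_1(z_2z_4)$, we have $w_1(g)=a$. From the
character of $g$ we get
$$
w_2(g)\equiv a+2b,\qquad w_3(g)\equiv1+2b\pmod{4b}.
$$

Write the divisor on $Y$ of the invariant function $g^{|G|}$ as
$|G|(Z+C)$, where $Z$ is an exceptional $\Q$-cycle and $C\ge0$ has no
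exceptional component. The coefficient of $L_j$ in $Z$ is $w_j(g)/4b$,
and $C$ is integral because $X\to V$ is unramified off $o$. Thus
$$
C\cdot(L_1-L_2)=-Z\cdot(L_1-L_2)=\frac{w_1(g)-w_2(g)}{2b}
$$
is odd, so $C\cdot L_i\ge1$ for some $i\in\{1,2\}$. Let $Z_i+C_i$ be
the divisor associated in the same way with $z_i$. For each exceptional
curve $E$ we have $(Z-Z_i)\cdot E=(C_i-C)\cdot E\le0$. Also $Z\ne Z_i$,
since $w_3(g)\ne1=w_3(z_i)$. Now (B) gives $w_1(g)>w_1(z_i)\ge a$, a
contradiction.
\end{proof}

We measure higher order terms by the following ideals of $S$:
$$
I=(z_1,z_2),\qquad J=(z_3,z_4),\qquad
\fa=I^2+J^{2a},\qquad \fb=J^2+I^{2d}.
$$

\begin{lemma}\label{le:approx}
There are generators $x,y$ of $I$ and $u,v$ of $J$, and constants
$\alpha,\beta,\gamma,\delta\in\C^*$, such that
\begin{alignat*}{2}
xy&\equiv\alpha u^{2a}+\beta v^{2a}\pmod{\m\fa},\qquad&
uvJ^{2a-2}&\subset\m\fa,\\
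uv&\equiv\gamma x^{2d}+\delta y^{2d}\pmod{\m\fb},\qquad&
xyI^{2d-2}&\subset\m\fb.
\end{alignat*}
\end{lemma}

\begin{proof}
Expand $z_2^2$ in the basis of Lemma \ref{le:basis}. The expansion is
unique, so every monomial in it has the character of $z_2^2$. By (i)
these monomials have even degree in $z_1,z_2$, and by (ii) $z_1z_2$ is
not among them. Therefore
\begin{equation}\label{eq:square}
z_2^2=\lambda z_1^2+P+h,\qquad\lambda\in\C,\quad h\in\m I^2,
\end{equation}
where $P$ is a series in the monomials $z_3^n$ and $z_3^{n-1}z_4$. By
(ii), $P$ has at most one term of each degree, so $w_1(P)$ and $w_2(P)$
both equal its lowest degree. Both $w_1(h)$ and $w_2(h)$ exceed $2a$.

Apply $w_1$ to \eqref{eq:square}. As $w_1(z_2^2)=2a<w_1(z_1^2)$, the
lowest term $P_0$ of $P$ has degree exactly $2a$. Next apply $w_2$. As
$w_2(P)=2a<w_2(z_2^2)$, we must have $\lambda\ne0$. So
$x,y=z_2\pm\sqrt\lambda\,z_1$ generate $I$, and
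$xy\equiv P_0\pmod{\m\fa}$.

In the same way, expanding $z_4^2$ gives generators
$u,v=z_4\pm\sqrt{\lambda'}\,z_3$ of $J$ with $uv\in I^{2d}+\m J^2$.
Since $a$ and $d$ are not both $1$,
$$
uvJ^{2a-2}\subset I^{2d}J^{2a-2}+\m J^{2a}\subset\m\fa.
$$
Now $P_0$ is a non-zero multiple of $(u-v)^{2a-1}(u\pm v)$. Its mixed
terms lie in $uvJ^{2a-2}$, and dropping them leaves
$\alpha u^{2a}+\beta v^{2a}$ with $\alpha\beta\ne0$. This proves the
first line of the lemma, and the second is symmetric.
\end{proof}

\begin{lemma}\label{le:exact}
There are units $s_1,\dots,s_4\in S$ and elements $t_1,\dots,t_4\in\m$
such that
$$
x'=s_1x+t_1y,\quad y'=s_2y+t_2x,\quad
u'=s_3u+t_3v,\quad v'=s_4v+t_4u
$$
satisfy the equations \eqref{eq:cusp}.
\end{lemma}

\begin{proof}
By Lemma \ref{le:approx} and Nakayama's lemma,
$\fa=(x^2,y^2,u^{2a},v^{2a})$ and $\fb=(u^2,v^2,x^{2d},y^{2d})$. Treat
the $s_i$ and $t_i$ as indeterminates. Expanding, and using Lemma
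\ref{le:approx} to express the mixed monomials in these generators, we
get
\begin{align*}
x'y'-(u')^{2a}-(v')^{2a}&=\Phi_1x^2+\Phi_2y^2+\Phi_3u^{2a}+\Phi_4v^{2a},\\
u'v'-(x')^{2d}-(y')^{2d}&=\Psi_1u^2+\Psi_2v^2+\Psi_3x^{2d}+\Psi_4y^{2d},
\end{align*}
for polynomials $\Phi_i,\Psi_i\in S[s,t]$ whose reductions modulo $\m$
are
\begin{alignat*}{2}
\bar\Phi_1&=s_1t_2,&\bar\Psi_1&=s_3t_4,\\
\bar\Phi_2&=s_2t_1,&\bar\Psi_2&=s_4t_3,\\
\bar\Phi_3&=\alpha(s_1s_2+t_1t_2)-s_3^{2a}-t_4^{2a},\qquad&
\bar\Psi_3&=\gamma(s_3s_4+t_3t_4)-s_1^{2d}-t_2^{2d},\\
\bar\Phi_4&=\beta(s_1s_2+t_1t_2)-s_4^{2a}-t_3^{2a},\qquad&
\bar\Psi_4&=\delta(s_3s_4+t_3t_4)-s_2^{2d}-t_1^{2d}.
\end{alignat*}
These eight polynomials vanish at $t=0$, $s_i=\exp\sigma_i$, provided
\begin{alignat*}{2}
2a\sigma_3-\sigma_1-\sigma_2&=\log\alpha,\qquad&
2d\sigma_1-\sigma_3-\sigma_4&=\log\gamma,\\
2a\sigma_4-\sigma_1-\sigma_2&=\log\beta,\qquad&
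2d\sigma_2-\sigma_3-\sigma_4&=\log\delta.
\end{alignat*}
This linear system is non-singular: a solution of the homogeneous system
has $\sigma_1=\sigma_2=a\sigma_3$ and $\sigma_3=\sigma_4=d\sigma_1$, so
it is zero because $ad>1$.

At the resulting common zero, the differentials of
$\bar\Phi_1,\bar\Phi_2,\bar\Psi_1,\bar\Psi_2$ are non-zero multiples of
the four $dt_i$. Those of the other four polynomials are non-zero
multiples of the differentials of the four linear forms above. The
Jacobian is therefore invertible. By the implicit function theorem
(Hensel's lemma for $S$), this zero lifts to a common zero of the
$\Phi_i$ and $\Psi_i$ in $S^8$.
\end{proof}

The functions $x',y',u',v'$ satisfy \eqref{eq:cusp} and generate $I+J$,
which is $\m$ by Lemma \ref{le:basis}. This proves Theorem
\ref{th:main}.\qed

\begin{thebibliography}{99}

\bibitem{A} M. Artin, \emph{On isolated rational singularities of
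surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{K} U. Karras, \emph{Deformations of cusp singularities}, Proc.
Sympos. Pure Math. \textbf{30}, Part 1, Amer. Math. Soc., 1977, 37--44.

\bibitem{L} H. B. Laufer, \emph{Taut two-dimensional singularities},
Math. Ann. \textbf{205} (1973), 131--164.

\bibitem{LMN} I. Luengo-Velasco, A. Melle-Hern\'andez and A. N\'emethi,
\emph{Links and analytic invariants of superisolated singularities},
J. Algebraic Geom. \textbf{14} (2005), 543--565.

\bibitem{M} D. Mumford, \emph{The topology of normal singularities of an
algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES
\textbf{9} (1961), 5--22.

\bibitem{N81} W. D. Neumann, \emph{A calculus for plumbing applied to
the topology of complex surface singularities and degenerating complex
curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem{N83} W. D. Neumann, \emph{Abelian covers of quasihomogeneous
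surface singularities}, Proc. Sympos. Pure Math. \textbf{40}, Part 2,
Amer. Math. Soc., 1983, 233--243.

\bibitem{NW} W. D. Neumann and J. Wahl, \emph{Universal abelian covers
of quotient-cusps}, Math. Ann. \textbf{326} (2003), 75--93;
arXiv:math/0101251.

\bibitem{NW05} W. D. Neumann and J. Wahl, \emph{Complete intersection
singularities of splice type as universal abelian covers}, Geom. Topol.
\textbf{9} (2005), 699--755.

\bibitem{NW10} W. D. Neumann and J. Wahl, \emph{The end curve theorem
for normal complex surface singularities}, J. Eur. Math. Soc.
\textbf{12} (2010), 471--503.

\bibitem{O04} T. Okuma, \emph{Universal abelian covers of rational
surface singularities}, J. London Math. Soc. (2) \textbf{70} (2004),
307--324.

\bibitem{O06} T. Okuma, \emph{Universal abelian covers of certain
surface singularities}, Math. Ann. \textbf{334} (2006), 753--773.

\bibitem{O10} T. Okuma, \emph{Another proof of the end curve theorem for
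normal surface singularities}, J. Math. Soc. Japan \textbf{62} (2010),
1--11.

\end{thebibliography}
\end{document}
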